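\documentclass[12pt]{amsart}
\usepackage{amssymb, tikz}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}

\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\An}{\mathbb A}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\End}{\mathrm{End}}
\newcommand{\Tr}{\mathrm{Tr}}
\newcommand{\SL}{\mathrm{SL}_2(\C)}
\newcommand{\SA}{\mathcal S^A(S)}
\newcommand{\SE}{\mathcal S^\varepsilon(S)}
\newcommand{\TT}{\mathbf T}
\newcommand{\M}{\mathcal M}
\newcommand{\F}{\mathcal F}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\renewcommand{\phi}{\varphi}
\renewcommand{\epsilon}{\varepsilon}

\title[Representations of the skein algebra: a short existence proof]
{Representations of the\\ Kauffman bracket skein algebra:\\ a short existence proof}
\author{Claude}
\date{Autonomous unpublished manuscript}


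\begin{document}

\begin{abstract}
Bonahon and Wong attach an $\SL$--character, and one number for each puncture, to an irreducible finite-dimensional representation of the skein algebra of a surface at a root of unity. They also show that these invariants can be prescribed. We give a short proof of this realization theorem, valid for all characters, which uses only diagrams, Dickson's lemma and one determinant. The Chebyshev homomorphism underlying the invariants is not assumed: we derive its ``miraculous cancellations'' from a parity argument in the annulus.
\end{abstract}

\maketitle

This article gives an elementary proof of the main theorem of Bonahon and Wong's paper \cite{BW2}, which produces representations of the Kauffman bracket skein algebra with prescribed invariants.

Throughout, $S$ is a connected oriented surface of finite type, without boundary, with negative Euler characteristic and with $s\geq0$ punctures. For $A\in\C-\{0\}$, the \emph{Kauffman bracket skein algebra} $\SA$ is spanned by the isotopy classes of framed links in $S\times[0,1]$, subject to the relations
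$$
[K]=A^{-1}[K_0]+A[K_\infty],\qquad [K\cup O]=-(A^2+A^{-2})[K].
$$
Here $K_0$ and $K_\infty$ are the two smoothings of a crossing of $K$, and $O$ is a trivial framed knot in a ball disjoint from $K$. Links are multiplied by stacking. A link diagram in $S$ always carries the vertical framing, and $P_k$ denotes a small simple loop around the $k$--th puncture.

We fix an odd integer $N\geq1$, assume that $A^2$ is a primitive $N$--th root of unity, and set $\epsilon=A^N=\pm1$. When $\epsilon=-1$, one says that $A$ is a \emph{primitive $N$--root of $-1$}. The Chebyshev polynomial $T_N$ is defined by $T_N(t+t^{-1})=t^N+t^{-N}$. It is monic of degree $N$, and it is an odd polynomial. The following result, which we quote only for its terminology, defines the invariants.

\begin{thm}[\cite{BW1}]
\label{thm:Invariants}
Let $A$ be a primitive $N$--root of $-1$ with $N$ odd. An irreducible finite-dimensional representation $\rho\colon\SA\to\End(E)$ determines the character of a homomorphism $r\colon\pi_1(S)\to\SL$, and numbers $p_1,\dots,p_s\in\C$, by the conditions
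\begin{equation}
\label{eq:Invariants}
T_N\bigl(\rho([K])\bigr)=-\Tr\,r(K)\,\Id_E,\qquad \rho([P_k])=p_k\,\Id_E
\end{equation}
for all simple closed curves $K\subset S$ and all $k$. In particular, $T_N(p_k)=-\Tr\,r(P_k)$.
\end{thm}

The character of $r$ is the \emph{classical shadow} of $\rho$, and the $p_k$ are its \emph{puncture invariants}. Our goal is the converse.

\begin{thm}
\label{thm:Main}
Let $A$ be a primitive $N$--root of $-1$ with $N$ odd, and consider:
\begin{enumerate}
\item the character of any homomorphism $r\colon\pi_1(S)\to\SL$;
\item numbers $p_1,\dots,p_s\in\C$ with $T_N(p_k)=-\Tr\,r(P_k)$.
\end{enumerate}
Then some irreducible finite-dimensional representation of $\SA$ has classical shadow $r$ and puncture invariants $p_k$.
\end{thm}

The main theorem of \cite{BW2} is the case where $s\geq1$ and $r$ realizes an ideal triangulation. Its proof uses the quantum trace, pleated surfaces, and a normal form for the Thurston form on integer weights. The more general statement above is also known. Closed surfaces are treated in \cite{BW3}, and all cases follow from the work of Frohman, Kania-Bartoszy\'nska and L\^e \cite{FKL}. They determine the center of $\SA$, prove that $\SA$ is a finite module over it, and apply the lying-over property. Finiteness is due to Abdiel and Frohman \cite{AF} for odd $N$.

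All these arguments take as input the \emph{Chebyshev homomorphism} $\SE\to\SA$ of \cite{BW1}, whose existence depends on what Bonahon and Wong call miraculous cancellations. Later proofs of its existence use computations in the twice-punctured disk \cite{Le}, quantum tori \cite{LP}, stated skein modules \cite{BL}, or the Jones-Wenzl projectors on $N-1$ and $2N-1$ strands \cite{HT}. The shortest complete route to Theorem~\ref{thm:Main} that we know in the literature combines \cite{HT}, \cite{AF} and \cite{FKL}.

We keep the outline of that route, and simplify each of its parts. Finiteness (\S\ref{sect:Finite}) follows the leading-term scheme of \cite{AF}. However, one polygon replaces the ideal triangulation, and all crossings are gathered into braids, where the leading term is evident. The representation (\S\ref{sect:Reps}) is obtained by lying over, as in \cite{FKL}, but we need neither the center, nor the absence of zero divisors, nor any theory of prime rings. A reader who grants the Chebyshev homomorphism can stop there. Unlike \cite{BW2}, this argument provides no explicit matrices.

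The main new point is in the Appendix, which constructs the Chebyshev homomorphism without projectors, quantum tori or quantum binomial coefficients. We reduce it to a single identity in the annulus. The terms that could occur in this identity have a winding number $d$ which is odd and satisfies $|d|\leq N$. Passing one more strand over or under the picture shows that $N$ divides $d$. Hence $d=\pm N$, and only two terms survive.

Several ideas of the Appendix are borrowed. Lemma~\ref{lem:Transparent} extends a computation of L\^e \cite{Le}, who also combined transparency with degree and parity bounds. Setting caps equal to zero is due to Muller \cite{Mu}. Replacing an arc by $N$ parallel copies comes from L\^e and Paprocki \cite{LP}, whose main theorem contains the statement of Proposition~\ref{prop:Cancel}. Higgins and Tambe \cite{HT} also compute next to an auxiliary bundle of strands. No result of these four articles is used. The only theorem on skein modules that the proof takes for granted is the standard description of their bases.

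\section{Diagrams and the Chebyshev homomorphism}

\subsection{Diagrams}

The two relations above also apply to tangles with fixed endpoints. They imply that a kink multiplies a diagram by $-A^{\pm3}$.

\begin{thm}[\cite{Pr, SW}]
\label{thm:Basis}
Fix an oriented surface and a finite, possibly empty, subset of its boundary. The skein space of tangles with these endpoints has a basis formed by the isotopy classes of diagrams with no crossing and no component bounding a disk. \qed
\end{thm}

A basis element without endpoints is a \emph{multicurve}. A \emph{cap} in a tangle diagram is a small half-circle that joins two consecutive endpoints and cuts off a half-disk disjoint from the rest of the diagram.

\begin{lem}
\label{lem:Braid}
Consider a braid with $n$ strands in a rectangle, and let $w$ be its number of crossings counted with signs. The braid is equal to $A^w$ times the trivial braid, plus a linear combination of crossingless diagrams that have a cap at each end and meet the middle cross-section in fewer than $n$ points.
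\end{lem}

\begin{proof}
Smoothing every crossing in the direction of the braid gives the first term. Any other way of smoothing meets some cross-section in $n-2$ points, so fewer than $n$ of its arcs run from end to end. After deleting circles, it therefore has the stated form.
\end{proof}

Once and for all, let $\Sigma\subset S$ be the compact surface obtained by removing a small open neighborhood of each puncture, or one open disk if $s=0$. Every framed link in $S\times[0,1]$ has a diagram in $\Sigma$.

\subsection{The Chebyshev homomorphism}

To \emph{thread} $T_N=\sum_j a_jx^j$ along a component of a framed link is to take the sum over $j$ of $a_j$ times the link in which this component is replaced by $j$ parallel copies. Let $[K^{T_N}]\in\SA$ be the result of threading $T_N$ along every component of $K$. For a simple closed curve $K$, this is just $T_N([K])$.

\begin{thm}[\cite{BW1}]
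\label{thm:Cheb}
The formula $\TT([K])=[K^{T_N}]$ defines an algebra homomorphism $\TT\colon\SE\to\SA$, whose image is central.
\end{thm}

This is proved in the Appendix, independently of \S\S\ref{sect:Finite}--\ref{sect:Plus}.

\section{A finiteness property}
\label{sect:Finite}

\begin{prop}
\label{prop:Finite}
The algebra $\SA$ is a finitely generated module over the image of $\TT$.
\end{prop}

\begin{proof}
Cut $\Sigma$ along disjoint arcs $c_1,\dots,c_m$ to obtain a disk $\Delta$. The boundary of $\Delta$ contains two copies of each $c_i$, which we call \emph{sides}. The \emph{length} $|K|$ of a diagram $K\subset\Sigma$ is its number of intersection points with the $c_i$. Let $\F_n\subset\SA$ be the span of the diagrams of length at most $n$.

Call a crossingless diagram \emph{normal} if it meets $\Delta$ only in chords joining distinct sides. Normal diagrams of length at most $n$ span $\F_n$. Indeed, we can smooth all crossings, delete the circles contained in $\Delta$, and shorten the diagram by an isotopy whenever a chord returns to its own side.

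For normal $K$, let the vector $v(K)\in\N^{m(2m-1)}$ record the number of chords joining each pair of sides. It determines $K$ up to isotopy, and its coordinates add up to $|K|$. A vector of nonnegative integers comes from a normal diagram exactly when:
\begin{enumerate}
\item[(a)] no two pairs of sides in its support are linked in $\partial\Delta$;
\item[(b)] the two copies of each $c_i$ receive the same number of chords.
\end{enumerate}

Call $K$ \emph{minimal} if $v(K)$ is minimal, for the coordinatewise order, among the vectors of normal diagrams that are congruent to it modulo $N$. Dickson's lemma \cite{Di} says that a subset of $\N^d$ has finitely many minimal elements. Applying it to each congruence class, we see that there are finitely many minimal diagrams. We show that they generate the module.

Suppose that $K$ is normal but not minimal. Then $v(K)=Ny+v(K')$ with $K'$ normal and $y$ a nonzero vector of nonnegative integers. The vector $y$ satisfies (a), because its support lies in that of $v(K)$, and it satisfies (b) by linearity. So $y=v(L)$ for a nonempty normal diagram $L$.

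Share out the chords of $K$ among $N$ copies of $L$ and one copy of $K'$, placed at different heights. This gives a diagram for $[L]^N[K']$ that coincides with $K$ outside thin strips around the $c_i$, and is a braid inside each strip. Lemma~\ref{lem:Braid} gives an integer $w$ such that
$$
[L]^N[K']\equiv A^w[K]\pmod{\F_{|K|-1}}.
$$
Since $T_N$ is monic and each component of $L$ has positive length, $\TT([L])-[L]^N$ belongs to $\F_{N|L|-1}$. Therefore
$$
[K]\equiv A^{-w}\,\TT([L])\,[K']\pmod{\F_{|K|-1}}.
$$
As $|K'|<|K|$, induction on the length completes the proof.
\end{proof}

\section{Construction of the representations}
\label{sect:Reps}

Each $[P_k]$ is central in $\SA$, since $P_k$ can be moved off any diagram. Let $\mathcal Z$ be the central subalgebra generated by the $[P_k]$ and the image of $\TT$.

\begin{lem}
\label{lem:Character}
Let $\kappa\colon\SE\to\C$ be an algebra homomorphism, and let $p_k\in\C$ satisfy $T_N(p_k)=\kappa([P_k])$. Then there is an algebra homomorphism $\phi\colon\mathcal Z\to\C$ with $\phi\circ\TT=\kappa$ and $\phi([P_k])=p_k$.
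\end{lem}

\begin{proof}
Let $\mathcal B$ be the quotient of $\SE[x_1,\dots,x_s]$ by the relations $T_N(x_k)=[P_k]$. The data $\kappa$ and $x_k\mapsto p_k$ define a homomorphism $\mathcal B\to\C$, while $\TT$ and $x_k\mapsto[P_k]$ define a surjection $\mathcal B\to\mathcal Z$. It suffices to show that this surjection is injective.

The algebra $\mathcal B$ is spanned by the elements $[K]x_1^{n_1}\cdots x_s^{n_s}$, where $K$ is a multicurve with no component isotopic to a $P_k$. The image of such an element is the multicurve $[K]^N[P_1]^{n_1}\cdots[P_s]^{n_s}$ plus a linear combination of multicurves with fewer components. Because $S$ has negative Euler characteristic, the $P_k$ are nontrivial and pairwise non-isotopic, so this leading multicurve determines $K$ and the $n_k$. By Theorem~\ref{thm:Basis}, the images are linearly independent.
\end{proof}

\begin{thm}
\label{thm:General}
For $\kappa$ and $p_k$ as in Lemma~{\upshape\ref{lem:Character}}, there is an irreducible finite-dimensional representation $\rho\colon\SA\to\End(E)$ such that $\rho\circ\TT=\kappa\,\Id_E$ and $\rho([P_k])=p_k\,\Id_E$.
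\end{thm}

\begin{proof}
Let $\mathfrak m\subset\mathcal Z$ be the kernel of $\phi$. By Proposition~\ref{prop:Finite}, finitely many elements $e_1,\dots,e_n$ generate $\SA$ over $\mathcal Z$. Their images span the algebra $Q=\SA/\mathfrak m\,\SA$ over $\C$.

If $Q$ were zero, we could write $e_i=\sum_j m_{ij}e_j$ with $m_{ij}\in\mathfrak m$. By Cramer's rule, $\delta=\det(\delta_{ij}-m_{ij})\in\mathcal Z$ would annihilate every $e_i$, and hence the unit of $\SA$. This would give $\delta=0$, whereas $\phi(\delta)=1$.

So $Q$ is a nonzero finite-dimensional algebra. Take for $E$ a simple $Q$--module. Each $z\in\mathcal Z$ acts on $E$ by the scalar $\phi(z)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:Main}]
Here $\epsilon=-1$. For a link $K$ with components $K_i$, set $\kappa_r([K])=\prod_i\bigl(-\Tr\,r(K_i)\bigr)$. As observed in \cite{Bu, PS}, the identities $\Tr\,M\,\Tr\,M'=\Tr\,MM'+\Tr\,M^{-1}M'$ and $\Tr\,\Id=2$ in $\SL$ say that $\kappa_r$ respects the two relations of $\mathcal S^{-1}(S)$. It is therefore an algebra homomorphism. Theorem~\ref{thm:General} applied to $\kappa_r$ gives a representation satisfying \eqref{eq:Invariants}.
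\end{proof}

\section{The other sign, $A^N=+1$}
\label{sect:Plus}

A spin structure $\sigma$ on $S$ determines an isomorphism $B_\sigma\colon\mathcal S^{+1}(S)\to\mathcal S^{-1}(S)$ that multiplies each framed link by a sign \cite{Ba}. When $A^N=+1$, the classical shadow of \cite{BW1, BW2} is a twisted character $\widehat r$, represented by a pair $(r,\sigma)$, with $\Tr\,\widehat r(K)=-\kappa_r\circ B_\sigma([K])$. Applying Theorem~\ref{thm:General} to $\kappa_r\circ B_\sigma$ shows that Theorem~\ref{thm:Main} also holds in this case, with $\widehat r$ in place of $r$.

\section*{Appendix. The miraculous cancellations}

We now prove Theorem~\ref{thm:Cheb}. Consider an oriented surface $F$ with two disjoint intervals $I,J\subset\partial F$. Let $\M_n(F)$ be the skein space of tangles with $n$ endpoints in $I$ and $n$ endpoints in $J$, modulo the tangles that have a cap in $I$ or in $J$. Smoothing crossings does not affect a cap, so the basis elements of Theorem~\ref{thm:Basis} that have no such cap form a basis of $\M_n(F)$. By Lemma~\ref{lem:Braid}, inserting a braid next to $I$ or $J$ multiplies an element of $\M_n(F)$ by $A^w$.

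We begin with the annulus $\An$. View it as a rectangle whose left and right sides are glued along an arc $b$, with $I$ in the interior of the top side and $J$ in the interior of the bottom side. For $i\in\Z$, let $R_n^i$ be the crossingless diagram obtained from $n$ vertical strands by rotating their lower ends $i$ notches around the annulus. Thus $R_n^{\pm n}$ consists of $n$ parallel copies of $R_1^{\pm1}$. Let $z$ be the operation of laying the core circle of $\An$ over a diagram. An arc is \emph{returning} if its two ends lie on the same boundary circle.

\begin{lem}
\label{lem:Transparent}
Modulo the crossingless diagrams that have a returning arc,
$$
T_N(z)R_n^0=\epsilon^n\bigl(R_n^N+R_n^{-N}\bigr).
$$
The same formula holds if the core is laid under the diagram.
\end{lem}

\begin{proof}
A returning arc can be pushed off the core, so $z$ acts on the quotient. Smoothing two consecutive crossings of $zR_n^i$ in different ways creates a returning arc. Hence $zR_n^i=A^nR_n^{i+1}+A^{-n}R_n^{i-1}$, for the appropriate direction of rotation. The definition of $T_N$ now gives $T_N(z)R_n^0=A^{nN}R_n^N+A^{-nN}R_n^{-N}$. Laying the core underneath exchanges $A$ and $A^{-1}$, and $A^{\pm N}=\epsilon$.
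\end{proof}

For $n=1$ there are no returning arcs, and the formula is exact. Applying it in a neighborhood of a knot, we find that a threaded component is \emph{transparent}: switching a crossing between it and another strand does not change the skein.

The next statement says that, for $n=N$, it is enough to discard the caps. This is much stronger than Lemma~\ref{lem:Transparent}, because returning arcs that go around the annulus are not zero in $\M_N(\An)$.

\begin{prop}
\label{prop:Cancel}
In $\M_N(\An)$, we have $T_N(z)R_N^0=\epsilon\bigl(R_N^N+R_N^{-N}\bigr)$.
\end{prop}

\begin{figure}[htbp]
\begin{tikzpicture}[scale=1]
\draw (0,0)--(7,0) (0,3)--(7,3);
\draw[dashed] (0,0)--(0,3) (7,0)--(7,3);
\draw[very thick] (3.5,0)--(3.5,3);
\draw[very thick] (5,3) to[out=-90,in=180] (7,1.95);
\draw[very thick] (5,0) to[out=90,in=180] (7,1.05);
\draw[very thick] (2,3) to[out=-90,in=0] (0,1.95);
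\draw[very thick] (2,0) to[out=90,in=0] (0,1.05);
\draw[thick,dotted] (6.4,0)--(6.4,3);
\node at (4.8,2.5) {$u$};
\node at (4.8,0.5) {$v$};
\node at (2.2,2.5) {$v$};
\node at (2.2,0.5) {$u$};
\node[right] at (3.5,1.5) {$n-u-v$};
\node[left] at (0,1.5) {$b$};
\node[right] at (7,1.5) {$b$};
\node[above] at (3.5,3) {$I$};
\node[below] at (3.5,0) {$J$};
\end{tikzpicture}
\caption{The diagram $D^n_{u,v}$. Labels count parallel strands. The dotted line is the extra strand added in the proof.}
\label{fig:Duv}
\end{figure}

\begin{proof}
Set $X=T_N(z)R_N^0$. For $u+v\leq n$, let $D^n_{u,v}$ be the diagram of Figure~\ref{fig:Duv}. It has $u$ arcs from top to right, $u$ from left to bottom, $v$ from top to left, $v$ from right to bottom, and $n-u-v$ vertical arcs. In $\An$ it has no closed component. It has $2\min(u,v)$ returning arcs, none of which is a cap since each crosses $b$ once. Its other arcs, oriented from $I$ to $J$, have total winding number $u-v$. For fixed $n$, the $D^n_{u,v}$ are therefore distinct basis elements of $\M_n(\An)$.

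We first claim that
\begin{equation}
\label{eq:Expansion}
X=\sum_{u+v\leq N,\ u+v\text{ odd}}c_{u,v}\,D^N_{u,v}
\end{equation}
for some $c_{u,v}\in\C$. Since $T_N$ is odd of degree $N$, each diagram occurring in $X$ meets $b$ in an odd number of points, at most $N$. Smooth all crossings, delete trivial circles, remove bigons with $b$, and discard the diagrams with a cap. Each remaining diagram meets $b$ in an odd number $j\leq N$ of points, and consists of arcs joining distinct sides of the rectangle.

No arc joins the left side to the right side. Otherwise the $2N$ endpoints on the top and bottom would all have to be joined to the $2j-2<2N$ other points on these two sides. If $u$ arcs go from top to right and $v$ from top to left, it follows that $j-u$ go from right to bottom and $j-v$ from left to bottom. The top and bottom have equally many endpoints, so $u+v=2j-u-v$. Thus $j=u+v$ and the diagram is $D^N_{u,v}$, which proves \eqref{eq:Expansion}.

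Now add one vertical strand from $I$ to $J$, to the right of all the endpoints, passing either over or under everything. This defines two linear maps $f_+,f_-\colon\M_N(\An)\to\M_{N+1}(\An)$. In the original picture of $X$, the new strand crosses only the threaded core. Hence $f_+(X)=f_-(X)$ by transparency.

On the other hand, $f_+(D^N_{u,v})$ is the diagram $D^{N+1}_{u,v}$ with a braid inserted at each end. The braid next to $I$ has $u$ crossings of one sign, and the braid next to $J$ has $v$ crossings of the opposite sign. For $f_-$, all these signs are reversed. Comparing the coefficients of $D^{N+1}_{u,v}$ in $f_+(X)$ and $f_-(X)$ gives
$$
c_{u,v}\bigl(A^{u-v}-A^{v-u}\bigr)=0.
$$
As $A^2$ has order $N$, we conclude that $N$ divides $u-v$ whenever $c_{u,v}\neq0$. But $u-v$ is odd and $|u-v|\leq u+v\leq N$, so $(u,v)$ is $(N,0)$ or $(0,N)$. The corresponding diagrams are $R_N^{\pm N}$, and Lemma~\ref{lem:Transparent} shows that both coefficients are $\epsilon^N=\epsilon$.
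\end{proof}

We now return to $\Sigma$, and choose $I$ and $J$ on the same boundary circle. Let $D$ be a diagram in $\Sigma$ consisting of one arc from $I$ to $J$ and any number of closed components. Define $\langle D\rangle\in\M_N(\Sigma)$ by replacing the arc with $N$ parallel copies and threading $T_N$ along each closed component. This depends only on the framed tangle represented by $D$.

Adding a kink to the arc multiplies $\langle D\rangle$ by $-\epsilon$. Indeed, slide the kink next to $I$. On the $N$ parallel copies it becomes a full twist together with one kink on each strand, and so contributes $A^{\pm N(N-1)}(-A^{\pm3})^N=-\epsilon$.

\begin{lem}
\label{lem:Skein}
If $D_0$ and $D_\infty$ are the smoothings of $D$ at a crossing $c$, then $\langle D\rangle=\epsilon\langle D_0\rangle+\epsilon\langle D_\infty\rangle$.
\end{lem}

\begin{proof}
\emph{Case 1: the arc crosses a closed component $K$ at $c$.} Take thin ribbons along the arc and along $K$, following the framings, and merge them along a square at $c$. Their union is an annulus in $\Sigma\times[0,1]$, with the ends of the arc on different boundary circles. Its thickening is a copy of $\An\times[0,1]$ that misses the other components. In this copy the arc is $R_1^0$, the knot $K$ is the core, and the two smoothings are $R_1^{\pm1}$. By transparency we may assume that the core lies above the arc. The embedding sends caps to caps, so adding the other threaded components defines a linear map $\M_N(\An)\to\M_N(\Sigma)$. The formula is the image of Proposition~\ref{prop:Cancel} under this map.

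\emph{Case 2: the arc crosses itself at $c$.} One smoothing $D'$ splits a closed component off the arc, and the other smoothing $D''$ does not. Apply a second Reidemeister move to the two strands of $D'$ near $c$. It creates two crossings between the arc and the new closed component, and we can arrange that the first one is $c$. The smoothings of the second one are then $D$, and $D''$ with a kink on its arc. Case~1 gives
$$
\langle D'\rangle=\epsilon\langle D\rangle+\epsilon(-\epsilon)\langle D''\rangle,
$$
which rearranges to the required formula.

\emph{Case 3: the arc does not pass through $c$.} Pull a finger of the arc over the diagram, avoiding $c$, until it crosses a closed component that passes through $c$. Let $c'$ be one of the resulting crossings with this component. In each of $D$, $D_0$ and $D_\infty$, Case~1 applies at $c'$. After $c'$ is smoothed in either way, the arc passes through $c$, and Case~1 or Case~2 applies at $c$. Expanding $\langle D\rangle$ at $c'$ and then at $c$ gives the sum of the four diagrams in which both crossings are smoothed. Expanding $\epsilon\langle D_0\rangle+\epsilon\langle D_\infty\rangle$ at $c'$ gives the same sum.
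\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:Cheb}]
Let $a$ be an arc from $I$ to $J$ running parallel to $\partial\Sigma$. Adding $N$ parallel copies of $a$ to a link defines a linear map $\mathcal S^A(\Sigma)\to\M_N(\Sigma)$. It sends distinct multicurves to distinct basis elements, so it is injective. It also sends $[K^{T_N}]$ to $\langle K\cup a\rangle$. Lemma~\ref{lem:Skein} therefore shows that, at every crossing of a link diagram $K$,
$$
[K^{T_N}]=\epsilon\,[K_0^{T_N}]+\epsilon\,[K_\infty^{T_N}]
$$
in $\mathcal S^A(\Sigma)$, and hence in $\SA$. This is the first relation of $\SE$. The second one holds because a threaded trivial knot has the value
$$
T_N(-A^2-A^{-2})=-A^{2N}-A^{-2N}=-(\epsilon^2+\epsilon^{-2}).
$$
So $\TT$ is well defined. It is multiplicative because threading commutes with stacking. Finally, transparency lets us move $[K^{T_N}]$ from above any link to below it, one crossing at a time, so the image of $\TT$ is central.
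\end{proof}

\end{document}
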